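\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\vTev}{\mathsf{vTev}}
\newcommand{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
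\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Enumerativity for blow-ups of projective space]{Enumerativity of fixed-domain curve counts for blow-ups of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which blow-ups of $\PP^r$ at distinct points have asymptotically enumerative fixed-domain Gromov--Witten invariants. The criterion is a positivity condition on rational curves. For very general points, it holds exactly when $r\le 3$ or at most one point is blown up, which settles the cases left open by Cela and Lian. When the criterion holds, the virtual and geometric counts of genus $g$ curves through $n$ points agree for $n>\max(rg+1,(2r-1)(g-1))$, and this bound is sharp. When it fails, the two counts differ in genus $0$ for infinitely many $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

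\subsection{Tevelev degrees}

Let $X$ be a smooth complex projective variety of dimension $r$. Take a general pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$, where $2g-2+n>0$, and general points $x_1,\ldots,x_n\in X$. One expects finitely many maps $f:C\to X$ in class $\beta$ with $f(p_i)=x_i$ when
\begin{equation}\label{dim}
-K_X\cdot\beta=r(n+g-1),
\end{equation}
and the triples $(g,n,\beta)$ in this paper are always subject to \eqref{dim}. Two counts are attached to the morphism
$$\tau:\oM_{g,n}(X,\beta)\to\oM_{g,n}\times X^n.$$
The \textbf{virtual Tevelev degree} $\vTev^X_{g,n,\beta}$ is the degree of the virtual fundamental class over the target \cite{BP}. The \textbf{geometric Tevelev degree} $\Tev^X_{g,n,\beta}$ is the number of maps with smooth domain in a general fiber. For $n\ge g+1$, these maps form a finite reduced scheme \cite{LP}.

The virtual count can be read off from the small quantum cohomology of $X$ \cite[Theorem 1.3]{BP}, but it is the geometric count that answers the enumerative question. One would therefore like to know when they agree.

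\subsection{Asymptotic enumerativity}

\begin{definition}[{\cite[Definition 1.5]{CL}}]
The variety $X$ satisfies \textbf{strong asymptotic enumerativity (SAE)} if there are constants $C(X,g)$, with $C(X,0)=3$, such that every map in a general fiber of $\tau$ has smooth domain once $n\ge C(X,g)$.
\end{definition}

SAE implies that the two counts agree for large $n$, and for all $n$ in genus $0$. Lian and Pandharipande \cite{LP} proved it for homogeneous spaces and for hypersurfaces of very low degree. Further Fano varieties with asymptotically enumerative counts, and the first Fano counterexamples, were found in \cite{BLLRST}.

From now on, $X$ is the blow-up of $\PP^r$, $r\ge2$, at distinct points $q_1,\ldots,q_\ell$. Cela and Lian \cite[Theorems 1.8 and 1.9]{CL} proved that SAE holds if $X$ is a del Pezzo surface, if $r=3$ and the points are at most four and linearly general, or if $\ell=1$. They also proved that it fails if $r\ge4$ and $\ell\ge2$. For general points, this left the ranges
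$$r=2,\ \ell\ge9\qquad\text{and}\qquad r=3,\ \ell\ge5.$$
They predicted SAE in these ranges, but expected a proof to require some form of bounded negativity already for $r=2$. Their later paper \cite{CL2} concerns geometric counts on the blow-up along one linear space, and does not treat these cases.

\subsection{New results}

We decide SAE for every configuration of points. By the \emph{degree} of a curve on $X$ we mean its anticanonical degree. The relevant condition is the following.

\begin{enumerate}
\item[(P)] Every rational curve on $X$ has non-negative degree, and those of degree $0$ lie in a countable union of subvarieties of codimension at least $2$.
\end{enumerate}

\begin{theorem}\label{main}
Let $X$ be the blow-up of $\PP^r$ at any finite set of distinct points. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $X$ satisfies SAE.
\item $\vTev^X_{0,n,\beta}=\Tev^X_{0,n,\beta}$ for all sufficiently large $n$ and all $\beta$.
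\item $X$ satisfies (P).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{general}
The blow-up of $\PP^r$ at $\ell$ very general points satisfies SAE if and only if $r\le3$ or $\ell\le1$.
\end{theorem}

Thus the prediction of \cite{CL} holds unconditionally for very general points. A Zariski open set of configurations would not do; see Remark \ref{dense}.

We also find the best constant $C(X,g)$. It does not depend on the position of the points, or on their number once $\ell\ge1$. Put
$$N(r,g)=\max\bigl(rg+1,\ (2r-1)(g-1)\bigr).$$

\begin{theorem}\label{sharp}
Suppose that $X$ satisfies (P).
\begin{enumerate}
\item If $n>N(r,g)$, then every map in a general fiber of $\tau$ has smooth domain, and $\vTev^X_{g,n,\beta}=\Tev^X_{g,n,\beta}$.
\item If $g\ge1$, $\ell\ge1$ and $n=N(r,g)$, then $\vTev^X_{g,n,\beta}>\Tev^X_{g,n,\beta}$ for some $\beta$.
\end{enumerate}
\end{theorem}

For comparison, the proof in \cite{CL} gives the constant $(r+1)^2(r+2)g$ for the blow-up at one point when $g\ge1$, and no explicit constant for del Pezzo surfaces.

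The negative results of \cite{CL} produce maps with singular domain in the general fiber of $\tau$. Such maps can contribute zero to the virtual count, as they do for some classes on $\PP^1\times\PP^1$ \cite[Example 1.4]{BLLRST}. The implication (b)$\Rightarrow$(c) shows that, for our $X$, the numbers themselves differ. We prove this in genus $0$ only, which is all that Theorem \ref{main} requires.

Bounded negativity can be avoided because the domain is general in moduli. It degenerates to a union of rational curves, so only rational curves have to be controlled. We do this in \S\ref{sec:rational} by specializing the points to an elliptic curve, as de Fernex \cite{dF} does in the plane and Lesieutre and Ottem \cite{LO} do for eight points in $\PP^3$. The main remaining difficulty in dimension $3$ is that the genus $g$ component may be confined to a surface. For Fano threefolds, \cite{BLLRST} handles such surfaces with Fujita invariants. Here $-K_X$ need not be nef, and Proposition \ref{surface} serves as a substitute. Theorem \ref{sharp} is proven in \S\ref{sec:enum}, and the converse in \S\ref{sec:failure}.

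\subsection{Conventions}

Let $\sH$ be the pullback of the hyperplane class and $\E_j$ the exceptional divisors. As in \cite{CL}, the dual basis of $H_2(X,\Z)$ is written $\sH^\vee,\E_j^\vee$, so that
$$\deg\Bigl(d\sH^\vee+\sum k_j\E_j^\vee\Bigr)=(r+1)d-(r-1)\sum k_j.$$
We call $d$ the \emph{$\sH$-degree}. A rational curve is integral, and may be singular.

For $r=2$, condition (P) says that all rational curves have positive degree. For $r=3$, all degrees are even, and (P) allows countably many rational curves of degree $0$. For $r\ge4$, it says that $\ell\le1$: the line through $q_1,q_2$ has degree at most $3-r$, while $X$ is Fano if $\ell\le 1$.

We use the following facts about a smooth projective variety \cite[II.3]{Kol}. A non-constant map from $\PP^1$ through a very general point is free. A free map has anticanonical degree at least $2$ and is unobstructed, and the evaluation map is smooth along it.

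\section{Rational curves of low degree}\label{sec:rational}

\subsection{Very general points}

Let $\mathcal{B}\subset(\PP^r)^\ell$ be the space of configurations of distinct points, and let $X_b$ be the blow-up corresponding to $b\in\mathcal{B}$. For a class $\alpha\ne0$, let $\cY_\alpha$ be the union of the images of all genus $0$ stable maps of class $\alpha$ to the $X_b$. It is closed in the total space of the family.

\begin{proposition}\label{verygeneral}
Let $r\le3$. The set of $b\in\mathcal{B}$ for which $X_b$ satisfies (P) is a countable intersection of non-empty Zariski open sets.
\end{proposition}

For $r=2$ this is known \cite{GP,dF}. For $r=3$ we extend the argument given in \cite[\S2]{LO} for $\ell=8$.

\begin{proof}
Condition (P) holds at $b$ if and only if the fiber of $\cY_\alpha$ over $b$ is empty whenever $\deg\alpha<0$, and has dimension at most $r-2$ whenever $\deg\alpha=0$. These are countably many open conditions, so it is enough to find one configuration satisfying (P).

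Let $\Gamma$ be a smooth plane cubic if $r=2$, and a smooth intersection of two quadrics if $r=3$. Choose $q_j\in\Gamma$ so that $\cO_\Gamma(1),\cO_\Gamma(q_1),\ldots,\cO_\Gamma(q_\ell)$ are linearly independent over $\Z$ in $\Pic\Gamma$. Identify $\Gamma$ with its strict transform, and let $R\subset X$ be a rational curve. Note that $R\ne\Gamma$.

If $r=2$, then $\deg R=\Gamma\cdot R\ge0$. Equality would make $\cO(R)|_\Gamma$ trivial, which is impossible because $\Pic X\to\Pic\Gamma$ is injective.

Let $r=3$, and write $-K_X=2A$, where $A=2\sH-\sum\E_j$. The quadrics $Q\supset\Gamma$ form a pencil. They are smooth along $\Gamma$, and all are smooth except for four cones. Their strict transforms $\widetilde Q$ form a pencil in $|A|$ with base locus $\Gamma$. Hence $A\cdot R\ge0$. If equality holds, then $R$ misses $\Gamma$ and lies in some $\widetilde Q$.

We have $K_{\widetilde Q}=-A|_{\widetilde Q}$, and the minimal resolution of $\widetilde Q$ is crepant. A curve $R\subset\widetilde Q$ with $A\cdot R=0$ is therefore not free on this resolution, so each $\widetilde Q$ contains only countably many. It remains to see that only countably many smooth $Q$ occur. The rulings of $Q$ cut out line bundles $L$ and $L^{-1}(1)$ of degree $2$ on $\Gamma$, and $L$ determines $Q$. If the image of $R$ in $Q$ has bidegree $(a,a')$ and multiplicities $m_j$, then
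$$L^{a-a'}\otimes\cO_\Gamma(a')\otimes\cO_\Gamma\Bigl(-\sum m_jq_j\Bigr)\cong\cO_\Gamma.$$
Independence forces $a\ne a'$, and this leaves countably many possibilities for $L$.
\end{proof}

\begin{remark}\label{dense}
Condition (P) fails on a Zariski dense set if $r=2,\ell\ge9$ or $r=3,\ell\ge8$. For $r=2$, put nine of the points on a smooth cubic whose strict transform has torsion normal bundle. Their blow-up carries a Halphen pencil, whose singular fibers contain rational curves of degree $0$. For $r=3$, put eight points on $\Gamma$ with $A|_\Gamma$ torsion, and argue in the same way on every smooth $\widetilde Q$. Blowing up further points does not increase degrees.
\end{remark}

\subsection{An inequality on surfaces}

\begin{proposition}\label{surface}
Let $S$ be a smooth projective surface. Let $A$ be a divisor with $A\cdot R\ge0$ for every rational curve $R\subset S$, where equality holds for at most countably many $R$. If $\gamma$ is a nef class which is a sum of classes of rational curves, then
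$$-K_S\cdot\gamma\le3A\cdot\gamma.$$
\end{proposition}

\begin{proof}
Suppose that $\sigma:S\to S'$ contracts a $(-1)$-curve $E$ with $A\cdot E=0$. Then $A$ descends to $S'$, the hypotheses hold for $\sigma_*\gamma$, and
$$-K_S\cdot\gamma=-K_{S'}\cdot\sigma_*\gamma-E\cdot\gamma\le-K_{S'}\cdot\sigma_*\gamma.$$
We may thus assume that $A$ is positive on all $(-1)$-curves. We may also assume that $K_S\cdot\gamma<0$, so that $S$ is uniruled. Let $a$ be the least value of $A\cdot\varphi$ over the free maps $\varphi:\PP^1\to S$. Free curves move, so $a\ge1$.

\smallskip
\noindent\underline{Step 1.} \emph{If $\varphi$ is free and $A\cdot\varphi=a$, then $-K_S\cdot\varphi\le3$.}

This is a standard refinement of bend-and-break; compare \cite[Lemma 4.1]{LT}. By minimality, $\varphi$ is birational onto its image. If $-K_S\cdot\varphi\ge4$, its image moves in a family of dimension at least $3$. A one-parameter subfamily then passes through two very general points. Complete it to a family of $2$-pointed stable maps over a smooth projective curve, and let $\Sigma$ be the minimal resolution of the total space.

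The two sections $\sigma_1,\sigma_2$ are disjoint, and are contracted by the generically finite map $\Sigma\to S$. Hence $(\sigma_1-\sigma_2)^2<0$. On the other hand, $\sigma_1-\sigma_2$ is linearly equivalent to a divisor supported in fibers. It follows that in some fiber the markings lie on different components. Take a node separating them. By stability, each side contains a non-contracted component through one of the two very general points. These two components are free, and $A$ is non-negative on the others. So $a\ge2a$, a contradiction.

\smallskip
\noindent\underline{Step 2.} \emph{If $R$ is a rational curve with $-K_S\cdot R\ge1$, then $A\cdot R\ge1$.}

If $-K_S\cdot R\ge2$, then $R$ moves in a family of rational curves, and the claim follows. Suppose that $-K_S\cdot R=1$ and $A\cdot R=0$. By Step 1, we can choose a free $\varphi$ with $A\cdot\varphi=a$ for which $c=-K_S\cdot\varphi$ is as large as possible.

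If $\varphi\cdot R>0$, glue $\varphi$ to the normalization of $R$ at a point. The resulting stable map deforms in dimension at least $c$. The deformations which keep the node have dimension at most $c-1$, because $R$ is not free and so does not move. Thus the node can be smoothed. The images of the smoothings move, since their limit is reducible. A general smoothing is therefore free. It has $A$-degree $a$ and anticanonical degree $c+1$, contrary to the choice of $\varphi$.

So $R$ is orthogonal to the non-zero nef class of $\varphi$, and $R^2\le0$ by the Hodge index theorem. Adjunction gives $R^2=2p_a(R)-1$. Hence $R$ is a $(-1)$-curve with $A\cdot R=0$, which we have excluded.

\smallskip
Finally, by Mori's bend-and-break \cite[II.5]{Kol}, $\gamma$ is a sum of classes of rational curves $R$ with $-K_S\cdot R\le3$. Each satisfies $-K_S\cdot R\le3A\cdot R$, by Step 2.
\end{proof}

\section{Enumerativity}\label{sec:enum}

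\subsection{Generalities}

Fix a countable algebraically closed field $\kk\subset\C$ over which the $q_j$ are defined. If $z$ is a complex point of a $\kk$-variety, then $\trdeg(z)$ denotes the transcendence degree of $\kk(z)$ over $\kk$. It is the dimension of the \emph{$\kk$-closure} of $z$, the smallest closed $\kk$-subvariety containing $z$. We call $z$ \emph{generic} if its $\kk$-closure is the whole variety. For points of moduli stacks, fields of definition are taken in the coarse space.

Since $\tau$ is proper, the maps with singular domain have closed image. We may therefore study the general fiber of $\tau$ at a generic point. Throughout this section, $(C,p)=(C,p_1,\ldots,p_n)$ is generic.

The first lemma is a quantitative form of \cite[Proposition 13]{LP}.

\begin{lemma}\label{interp}
Let $W$ be a smooth projective $\kk$-variety of dimension $r'$, and let $u:C\to W$ be a map. Let $I\subset\{1,\ldots,n\}$ have $m\ge1$ elements, and suppose that $(C,p,(u(p_i))_{i\in I})$ is generic in $\cM_{g,n}\times W^I$. Then $\delta=\trdeg(C,p,u)-\trdeg(C,p)$ satisfies
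$$r'm\le\delta\le-K_W\cdot u_*[C]+r'-r'\min(g,m-1).$$
If moreover $m\ge g+2$ and $-K_W\cdot u_*[C]=r'(m+g-1)$, then $u(C)$ misses every $\kk$-subvariety of $W$ of codimension at least $2$.
\end{lemma}

\begin{proof}
Put $V=u^*T_W$, and let $Z$ be the $\kk$-closure of $(C,p,u)$ in $\cM_{g,n}(W,u_*[C])$. By generic smoothness, $Z\to\cM_{g,n}\times W^I$ is smooth at this point. So $H^0(V)$ has a subspace of dimension $\delta$ which surjects onto $\bigoplus_{i\in I}V|_{p_i}$. In particular, $r'm\le\delta\le h^0(V)$.

Let $P$ be the sum of all but one of the $p_i$ with $i\in I$. The sections of $V(-P)$ span its fiber at the remaining point. We obtain an injection $\cO(P)^{\oplus r'}\to V$ with torsion cokernel. As $P$ is general,
$$h^1(V)\le r'h^1(\cO(P))=r'\max(g-m+1,0).$$
The upper bound on $\delta$ follows from Riemann--Roch.

Under the additional hypotheses, $h^1(V)=0$ and $\delta=h^0(V)$, so $Z$ is a component of the moduli space. Also, $\cO(P)$ is a general line bundle of degree at least $g+1$. The special line bundles of any given degree $\ge g$ form a locus of dimension at most $g-2$. Hence $h^1(\cO(P-y))=0$, and so $h^1(V(-y))=0$, for \emph{all} $y\in C$. The evaluation map from the universal curve is therefore smooth along $C$. Consequently, the maps meeting a given $\kk$-subvariety of codimension at least $2$ form a proper closed subset of $Z$. This subset is defined over $\kk$, so it does not contain $u$.
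\end{proof}

\begin{lemma}\label{degenerate}
If $W$ is a smooth projective $\kk$-variety and $u:C\to W$ is a map, then $u_*[C]$ is a sum of classes of rational curves.
\end{lemma}

\begin{proof}
The morphism $\oM_{g,n}(W,u_*[C])\to\oM_{g,n}$ is proper and defined over $\kk$, and its image contains a generic point. It is therefore surjective. Take a stable map lying over a curve all of whose components are rational.
\end{proof}

\begin{lemma}\label{tails}
Assume (P). Consider a non-constant map to $X$ from a tree of rational curves, whose image contains a generic point $x$. Its degree is at least $2$. If its degree is at most $r$, then its image is a single rational curve $R$ of degree $2$. In that case, the moduli point $[R]$ is algebraic over $\kk(y)$ for every $y\in R$, and $\trdeg[R]\ge r-1$.
\end{lemma}

\begin{proof}
The image contains a rational curve $R$ through $x$. It is free, so the first claim follows from (P).

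Suppose that the total degree is at most $r$. Then $\deg R=2$. This is clear if $r=2$, and follows from parity if $r=3$. If $r\ge4$, then $\ell=1$. A curve not contained in $\E_1$ has class $d\sH^\vee+k\E_1^\vee$ with $d\ge k\ge0$, and degree $(r+1)(d-k)+2k$. If this is at most $r$, then $d=k$, and the curve is a fiber of the projection $X\to\PP^{r-1}$.

On the space of $1$-pointed free maps of degree $2$, evaluation is smooth of relative dimension $0$. Hence $[R]$ is algebraic over $\kk(y)$ for every $y\in R$. Since $R$ is a curve containing $x$, we have $\trdeg[R]\ge r-1$. Thus $\trdeg(y)\ge r-1$ for all $y\in R$, and $R$ misses every $\kk$-subvariety of codimension at least $2$.

Any other curve in the image has degree at most $r-2$. If $r=2$, there are none. If $r=3$, such a curve has degree $0$. There are only countably many of these, so each is defined over $\kk$ and misses $R$. If $r\ge4$, curves in $\E_1$ have degree at least $r-1$, so such a curve is another fiber, and again misses $R$. The image is connected, so it equals $R$.
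\end{proof}

\subsection{Proof of SAE}

Assume (P), and let $f$ be a stable map in the fiber of $\tau$ over a generic point $(C,p,x)$. Its domain consists of $C$, called the \emph{spine}, and trees of rational curves attached to $C$, called \emph{tails}. Write $u=f|_C$. For each $i$, either the $i$-th marking is the point $p_i$ of the spine, or it is the only marking on a tail attached at $p_i$. There may also be unmarked tails. By stability, no tail is contracted.

A marked tail is \emph{short} if its degree is at most $r$, and \emph{long} otherwise. Let $m$ be the number of markings on the spine, $s$ the number of short tails, and $t$ the number of long tails, so that $n=m+s+t$.

\begin{proposition}\label{boundary}
Suppose that $n\ge\max(rg+1,3)$ and that $f$ has singular domain. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $m=1$ and $n=rg+1$.
\item $m=0$, the map $u$ is non-constant, and $s+rt\le(2r-1)(g-1)$. In case of equality, all short tails have degree $2$ and all unmarked tails have degree $0$.
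\end{enumerate}
\end{proposition}

\begin{proof}
By (P) and Lemma \ref{degenerate}, $\deg u\ge0$. Adding up degrees gives
\begin{equation}\label{budget}
r(n+g-1)\ge\deg u+2s+(r+1)t.
\end{equation}
Let $R_i$ be the image of the short tail at $p_i$, if there is one. By Lemma \ref{tails}, $[R_i]$ is algebraic over $\kk(x_i)$ and also over $\kk(u(p_i))$. The $x_i$ are independent over $\kk(C,p)$. Hence
\begin{equation}\label{moduli}
\delta:=\trdeg(C,p,u)-\trdeg(C,p)\ge rm+(r-1)s.
\end{equation}

\smallskip
\noindent\underline{Case 1: $m\ge1$.} Put $\mu=\min(g,m-1)$. Lemma \ref{interp} and \eqref{moduli} give
$$\deg u\ge r(m-1+\mu)+(r-1)s.$$
Substituting in \eqref{budget}, we find $s+t\le r(g-\mu)$. If $m\le g$, this reads
$$n\le rg+1-(r-1)(m-1),$$
which forces (i).

If $m\ge g+1$, then $s=t=0$ and $\deg u=r(n+g-1)$. All tails are then unmarked and of degree $0$. As in Lemma \ref{tails}, they can exist only if $r=3$, and their images are curves defined over $\kk$. Since $m=n\ge g+2$, Lemma \ref{interp} shows that $u(C)$ misses these curves. So there are no tails, contrary to hypothesis.

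\smallskip
\noindent\underline{Case 2: $m=0$.} If $\deg u\ge(r-1)s-r$, then \eqref{budget} gives $n\le rg$. We therefore have
\begin{equation}\label{low}
0\le\deg u<(r-1)s-r\le\delta-r.
\end{equation}
In particular, $s\ge1$ and $\delta>r$, so $u$ is non-constant.

Let $N_u=u^*T_X/T_C$ be the normal sheaf. If its global sections generated it at a general point of $C$, we would have $h^1(N_u)\le(r-1)g$, and thus
$$\delta\le h^0(N_u)-(3g-3)=\deg u+r(1-g)+h^1(N_u)\le\deg u+r.$$
This contradicts \eqref{low}, so $N_u$ is not generically globally generated.

Let $Y\subset X$ be the smallest closed $\kk$-subvariety containing $u(C)$. Then $Y\ne X$. Otherwise, the universal curve over the $\kk$-closure of $(C,p,u)$ would dominate $X$, and $N_u$ would be generically globally generated by generic smoothness. For each short tail, the point $u(p_i)\in Y$ has transcendence degree at least $r-1$. So $Y$ is a divisor. By the argument for \eqref{moduli}, these $s$ points together have transcendence degree at least $(r-1)s$ over $\kk(C,p)$. They thus give a generic point of $\cM_{g,n}\times Y^s$.

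Let $\widetilde Y\to Y$ be a resolution over $\kk$, and let $\gamma$ be the class of the lift of $u$ to $\widetilde Y$. By Lemma \ref{interp},
\begin{equation}\label{inY}
-K_{\widetilde Y}\cdot\gamma\ge(r-1)\bigl(s-1+\min(g,s-1)\bigr).
\end{equation}
We claim that
\begin{equation}\label{compare}
\deg u\ge\frac{r-1}{r}\,(-K_{\widetilde Y}\cdot\gamma).
\end{equation}
\begin{itemize}
\item If $r=2$, then $Y$ is rational by Lemma \ref{degenerate}, so $\deg Y\ge1$. This gives \eqref{compare}.
\item If $r=3$, then the image of $C$ in $\widetilde Y$ is not defined over $\kk$. It therefore moves, and $\gamma$ is nef. By Lemma \ref{degenerate}, $\gamma$ is a sum of classes of rational curves on $\widetilde Y$. Apply Proposition \ref{surface} to the pullback of $A=2\sH-\sum\E_j$, whose hypothesis is supplied by (P).
\item If $r\ge4$, then $\ell=1$, and $T_X$ is globally generated away from $\E_1$. As $N_u$ is not generically globally generated, $Y=\E_1\cong\PP^{r-1}$. In this case \eqref{compare} is an equality.
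\end{itemize}

If $s\le g+1$, then \eqref{inY} and \eqref{compare} give $\deg u\ge(r-1)(s-1)$, contradicting \eqref{low}. Hence $s>g+1$, and
$$\deg u\ge\frac{(r-1)^2}{r}(s+g-1).$$
Substituting in \eqref{budget} yields $s+rt\le(2r-1)(g-1)$. Equality here requires equality in \eqref{budget}, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Both alternatives of Proposition \ref{boundary} imply $n\le N(r,g)$. For $n>N(r,g)$, the general fiber of $\tau$ thus lies in $\cM_{g,n}(X,\beta)$. It is finite and reduced because $n\ge g+1$, so the two counts agree.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
We give a class $\beta$ for which the general fiber of $\tau$ contains a finite, non-zero number of maps with singular domain. This suffices. Indeed, over the open set where $\tau$ has finite fibers, the moduli space has the expected dimension. Its virtual class is then its fundamental class, so every point of a general fiber contributes positively. Note that each marked tail has $\sH$-degree at least $1$.

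\smallskip
\noindent\underline{Case 1: $n=rg+1$.} Take $\beta=rg\sH^\vee$, as in \cite[Example 1.3]{BLLRST}. There are at most $n-1$ marked tails, so a map with singular domain falls under Proposition \ref{boundary}(i). Its $n-1$ marked tails use up the $\sH$-degree. Hence the spine is contracted to some $x_i$, and the tails are the lines joining $x_i$ to the other $x_j$. There are exactly $n$ such maps.

\smallskip
\noindent\underline{Case 2: $n=(2r-1)(g-1)>rg+1$.} Here $g\ge3$. Take
$$\beta=n\sH^\vee+(g-1)\E_1^\vee,$$
which has degree $2r^2(g-1)=r(n+g-1)$. A map with singular domain falls under Proposition \ref{boundary}(ii), with $s=n$ and with equality. Each marked tail therefore has degree $2$ and $\sH$-degree $1$, so is a line through one of the $q_j$. An unmarked tail would have degree and $\sH$-degree $0$, so there are none. The spine is non-constant of $\sH$-degree $0$, and hence lies in an exceptional divisor. This divisor meets all $n$ lines, and it must be $\E_1$ because $\beta\cdot\E_1\ne0$.

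The maps in question thus correspond to maps $C\to\E_1\cong\PP^{r-1}$ of degree $d'=2(r-1)(g-1)$ which send each $p_i$ to the projection of $x_i$ from $q_1$. By Farkas and Lian \cite[Theorem 1.1]{FL}, $\Tev^{\PP^{r-1}}_{g,n,d'}=r^g$ whenever $d'\ge(r-1)(g+1)$. This inequality holds since $g\ge3$.
\end{proof}

\section{Failure of enumerativity}\label{sec:failure}

In this section $g=0$. We show that the two counts differ when (P) fails.

\subsection{Dimensions 2 and 3}

\begin{proposition}\label{drop}
If $r\le3$ and (P) fails, then for infinitely many $n$ there is a class $\beta$ with $\Tev^X_{0,n,\beta}<\vTev^X_{0,n,\beta}$.
\end{proposition}

As in \cite[Proposition 2.1]{CL}, we attach a curve violating (P) to a spine. The additional work is to show that the result is a limit of maps counted on nearby blow-ups.

Write $X=X_b$. Choose a smooth connected curve $B\subset\mathcal{B}$ through $b$ and through a configuration satisfying (P). By Proposition \ref{verygeneral}, $X_t$ satisfies (P) for all but countably many $t\in B$.

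\subsubsection{Choice of a bubble}

A \emph{bubble} of type $(e;m_1,\ldots,m_\ell)$ over $t\in B$ is a map $\varphi:\PP^1\to\PP^r$ of degree $e\ge1$, birational onto its image, together with effective divisors $D_j\subset\varphi^{-1}(q_j(t))$ of degrees $m_j$. The inclusions are meant scheme-theoretically. Put
$$M=\sum m_j,\qquad\kappa=(r-1)M-(r+1)e.$$
The strict transform of a bubble has degree at most $-\kappa$.

\begin{lemma}\label{bubble}
There is a bubble $(\varphi,D)$ over $b$, with $\kappa\in\{0,2\}$ and with $y=\varphi(\infty)$ distinct from the $q_j$, such that:
\begin{enumerate}[label=(\roman*)]
\item up to reparametrization, only finitely many bubbles of this type over $b$ pass through $y$;
\item every irreducible family of bubbles containing $(\varphi,D)$ lies over $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=2$, take a rational curve of degree at most $0$, and choose the $D_j$ with $M=3e$. Rational curves of degree at most $0$ cannot move on a surface, and do not exist on a very general $X_t$. This gives (i) and (ii).

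Let $r=3$. If there are rational curves of negative degree, take one of least $\sH$-degree $e$, and choose the $D_j$ with $M=2e+1$. Then $\kappa=2$, and (ii) holds as before.

If there are none, let $e$ be the least $\sH$-degree in which there are infinitely many rational curves of degree $0$. Infinitely many of these share a class $\alpha=e\sH^\vee+\sum m_j\E_j^\vee$, and $\kappa=0$. The components of $\cY_\alpha|_B$ which dominate $B$ have dimension at most $2$, so they meet $X$ in dimension at most $1$. Choose our curve not to lie in these components. Over a very general $t$, a bubble of this type has class exactly $\alpha$, so (ii) holds. Choose $y$ off the finitely many rational curves of degree $0$ and smaller $\sH$-degree.

Suppose that (i) fails in either case. Then there is a one-parameter family of bubbles with a fixed class on $X$, all passing through $y$ and some $q_j$. By bend-and-break in $\PP^3$, they degenerate to a stable map to $X$ through $y$, of degree at most $-\kappa$, whose components have $\sH$-degree less than $e$. If $\kappa=2$, one component has negative degree, contrary to the choice of $e$. If $\kappa=0$, all have degree $0$, contrary to the choice of $y$.
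\end{proof}

Fix such a bubble. Since $\kappa\ge0$, the integer $\lambda=M-e$ is positive.

\subsubsection{Limits of maps}

Let $w$ be the coordinate on $\A^1\subset\PP^1$, and let $V_d$ be the space of $(r+1)$-tuples of polynomials in $w$ of degree at most $d$. For $d\ge M$, let $Z_d$ parametrize triples $(t,D',f)$, where $t\in B$, the map $f:\PP^1\to\PP^r$ has degree $d+e$, and $D'_j\subset f^{-1}(q_j(t))$ is a divisor of degree $m_j$.

The $D'_j$ are pairwise disjoint, and impose $rM$ independent linear conditions on $V_{d+e}$. So $Z_d$ is a dense open subset of a projective bundle over an open subset of $B\times\prod\Sym^{m_j}\PP^1$. It is smooth and irreducible, and
$$\dim Z_d=M+(r+1)(d+e+1)-rM=\dim V_d-\kappa.$$

Call $(F,z)\in(V_d\smallsetminus0)\times\A^1$ a \emph{limit} if there is a sequence $(t_\nu,D_\nu,f_\nu)$ in $Z_d$ such that, in the classical topology,
$$t_\nu\to b,\qquad D_{\nu,j}\to m_jz,\qquad[f_\nu]\to[(w-z)^eF]\in\PP(V_{d+e}).$$

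\begin{lemma}\label{many}
For large $d$, there is an irreducible locally closed subvariety $\Delta\subset V_d\times\A^1$, consisting of limits with $F(z)\ne0$, whose image in $V_d$ has codimension $\kappa$.
\end{lemma}

\begin{proof}
In $\oM_{0,0}(\PP^1\times\PP^r,(1,d+e))$, consider the open set $U$ consisting of the graphs of maps of degree $d+e$, and of the graphs of maps $F$ of degree $d$ with one irreducible tail. We require the tail to be attached over a point $z\in\A^1$ and to be birational onto its image. Then $U$ is smooth, and the nodal curves form a divisor \cite{FP}.

Let $\widetilde Z$ be the closure of $Z_d$ in the space parametrizing a point of $B\times U$ together with divisors of degrees $m_j$ on the smooth locus of the domain. The nodal locus has pure codimension $1$ in $\widetilde Z$.

We exhibit a nodal point. Represent $\varphi$ by an element of $V_e$, whose leading coefficient is a lift of $y$, again written $y$. Let $P_\epsilon$ be the monic polynomial whose roots are those of $\sum D_j$ multiplied by $\epsilon$. For general $G\in V_{d-\lambda}$, put
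$$f_\epsilon(w)=\epsilon^e\varphi(w/\epsilon)+P_\epsilon(w)G(w).$$
With the rescaled divisors, these are points of $Z_d$ over $b$ for small $\epsilon\ne0$. As $\epsilon\to0$, we have $f_\epsilon\to w^e(y+w^\lambda G)$ and $\epsilon^{-e}f_\epsilon(\epsilon w)\to\varphi(w)$. The limit is therefore a point $\zeta\in\widetilde Z$ with spine $F=y+w^\lambda G$, and with the bubble $(\varphi,D)$ attached at $z=0$.

Let $\widetilde\Delta$ be a component of the nodal locus through $\zeta$. Along it, the divisors stay on the tail, so it lies over $b$ by Lemma \ref{bubble}(ii). Consider the map $\widetilde\Delta\to\PP(V_d)$ recording the spine. The point $\zeta$ is isolated in its fiber. Indeed, bubbles of our type over $b$ are not free on $X$, so they lie in a proper closed subset of $\PP^r$. This subset does not contain $F(\PP^1)$, as $G$ is general. So there are finitely many possible attaching points. At $z=0$, Lemma \ref{bubble}(i) leaves finitely many bubbles.

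It follows that the image of $\widetilde\Delta$ has dimension $\dim Z_d-1=\dim\PP(V_d)-\kappa$. The contraction morphism $U\to\PP(V_{d+e})$ of \cite{Giv} sends a nodal curve to $[(w-z)^eF]$, so every point of $\widetilde\Delta$ gives a limit $(F,z)$. Take for $\Delta$ a dense locally closed subset of the set of these pairs.
\end{proof}

\subsubsection{Interpolation}

\begin{lemma}\label{through}
Let $d\equiv\kappa\pmod r$ be large, and define $n$ by $(r+1)d-\kappa=r(n-1)$. For general $p_i\in\A^1$ and $x_i\in\PP^r$, there is a limit $(F,z)$ with $z\ne p_i$ and $[F(p_i)]=x_i$ for all $i$.
\end{lemma}

\begin{proof}
\underline{Step 1.} We show that being a limit is a local condition at $z$. Let $(F,z)$ be a limit in degree $d_0\le d$, obtained from a sequence $f_\nu\to(w-z)^eF$. Let $P_\nu$ be the monic polynomial with divisor $\sum_jD_{\nu,j}$. For $G\in V_{d-\lambda}$, the vector $f_\nu+P_\nu G$ satisfies the same linear conditions along $D_\nu$ as $f_\nu$. After a small perturbation, it defines a point of $Z_d$. Hence $(F+(w-z)^\lambda G,z)$ is a limit in degree $d$, provided $F(z)\neq0$.

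Put $J=(\C[w]/w^\lambda)^{r+1}$, and let $j_zF\in J$ be the truncated Taylor expansion of $F$ at $z$. Apply Lemma \ref{many} in one degree $d_0$. Let $\Sigma\subset J\times\A^1$ be a smooth, dense, locally closed subset of the image of $\Delta$ under $(F,z)\mapsto(j_zF,z)$. For $d\ge d_0$, its preimage $\Delta_d\subset V_d\times\A^1$ is smooth and irreducible, and consists of limits.

The tangent space to $\Delta_d$ at $(F,z)$ projects onto $j_z^{-1}(J')\subset V_d$, where
$$J'=\Bigl\{v\in J:\ \bigl(v+c\,j_z\tfrac{dF}{dw},\,c\bigr)\in T_{(j_zF,z)}\Sigma\text{ for some }c\in\C\Bigr\}.$$
This subspace depends only on $z$ and on $F$ modulo $(w-z)^{\lambda+1}$. By Lemma \ref{many} and generic smoothness, we can fix $(F_0,z)\in\Delta_{d_0}$ for which $J'$ has codimension at most $\kappa$.

\smallskip
\noindent\underline{Step 2.} We construct a point of $\Delta_d$ at which evaluation is a submersion. Since $\kappa\le r$, there is an invertible matrix $\Omega$ of size $r+1$ over $\C[w]/(w-z)^{\lambda+1}$ whose first column is $F_0$, and whose next $\kappa$ columns span $J/J'$. It is the adjugate of $c\,\Omega^{-1}$, where $c^r=\det\Omega$.

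Put $a=n-d=(d-\kappa)/r+1$, which is large. Consider polynomial matrices $\Psi$ congruent to $c\,\Omega^{-1}$ modulo $(w-z)^{\lambda+1}$, whose first $\kappa+1$ rows have degree at most $a$ and whose other rows have degree at most $a-1$. As sections of a vector bundle on $\PP^1$, these matrices take arbitrary values at any point other than $z$. By Bertini's theorem, for general $\Psi$ the polynomial $\det\Psi$ has
$$(r+1)a-(r-\kappa)=n$$
simple roots $p_1,\ldots,p_n\ne z$. Moreover, the last $r$ rows of $\Psi$ are independent at every point, since dependence is a condition of codimension $2$.

The first $\kappa+1$ columns of $\adj\Psi$ lie in $V_d$. Let $F$ be the first. It is congruent to $F_0$, so $(F,z)\in\Delta_d$, with the same subspace $J'$. The vector $F(p_i)$ is non-zero, and spans the line $x_i=\ker\Psi(p_i)$.

Let $\Lambda$ be the kernel of the evaluation map $V_d\to\bigoplus_i\C^{r+1}/x_i$. An element $G\in V_d$ lies in $\Lambda$ exactly when $\Psi G=(\det\Psi)v$ for a polynomial vector $v$. Comparing degrees, $v$ is constant, and only its first $\kappa+1$ entries can be non-zero. So $\Lambda$ is spanned by the first $\kappa+1$ columns of $\adj\Psi$. Since $\dim V_d=rn+\kappa+1$, the evaluation map is surjective. By the choice of $\Omega$, we also have $\Lambda+j_z^{-1}(J')=V_d$. Evaluation is therefore surjective already on $j_z^{-1}(J')$.

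Thus the rational map $\Delta_d\times(\A^1)^n\dashrightarrow(\A^1)^n\times(\PP^r)^n$, recording the $p_i$ and the $[F(p_i)]$, is a submersion at one point. It is therefore dominant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{drop}]
Take $d,n$ as in Lemma \ref{through}. The class $\beta=(d+e)\sH^\vee+\sum m_j\E_j^\vee$ satisfies \eqref{dim}. Fix very general $p_i$ and $x_i$, and consider
$$\Phi:Z_d\to B\times(\PP^r)^n,\qquad(t,D',f)\mapsto(t,f(p_1),\ldots,f(p_n)).$$
Both sides are smooth of dimension $rn+1$.

For a point of $\Phi^{-1}(b,x)$, the lift of $f$ to $X$ has degree at least $r(n-1)$, by Lemma \ref{interp}. This forces $D'_j=f^{-1}(q_j)$ for all $j$, so the lift has class $\beta$. Hence $\Phi^{-1}(b,x)$ has exactly $\Tev^X_{0,n,\beta}$ points. In the same way, a very general fiber of $\Phi$ has
$$\Tev^{X_t}_{0,n,\beta}=\vTev^{X_t}_{0,n,\beta}=\vTev^X_{0,n,\beta}$$
points, by Theorem \ref{sharp}(1) and deformation invariance.

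Lemma \ref{through} gives a sequence $\zeta_\nu\in Z_d$ with $\Phi(\zeta_\nu)\to(b,x)$. It leaves every compact subset of $Z_d$, because $(w-z)^eF$ has a base point. In particular, the closure of the image of $\Phi$ contains the divisor $\{b\}\times(\PP^r)^n$. This closure is irreducible and dominates $B$, so $\Phi$ is dominant. We may therefore perturb the $\zeta_\nu$ so that their images are very general.

The map $\Phi$ is open near each point of the finite set $\Phi^{-1}(b,x)$. Choose disjoint, relatively compact neighborhoods of these points. For large $\nu$, the fiber through $\zeta_\nu$ meets all of these neighborhoods, while $\zeta_\nu$ lies in none. Hence $\vTev^X_{0,n,\beta}\ge\Tev^X_{0,n,\beta}+1$.
\end{proof}

\subsection{Dimension at least 4}

Here no deformation of $X$ by moving the points satisfies (P), and we compare generating functions instead.

\begin{proposition}\label{high}
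If $r\ge4$ and $\ell\ge2$, then for infinitely many $n$ there is a class $\beta$ with $\Tev^X_{0,n,\beta}\ne\vTev^X_{0,n,\beta}$.
\end{proposition}

\begin{proof}
We first reduce to $\ell=2$. Let $X\to X'$ contract $\E_3,\ldots,\E_\ell$, and consider classes with $k_3=\cdots=k_\ell=0$. For such classes, the genus $0$ virtual class of $X$ pushes forward to that of $X'$. This is Lai's theorem for the blow-up of a smooth projective variety at points \cite[Theorem 1.6 and the paragraph following it]{Lai}. So the virtual counts on $X$ and $X'$ agree. The geometric counts agree as well, because the maps counted on $X'$ miss $q_3,\ldots,q_\ell$ by Lemma \ref{interp}.

Assume now that $\ell=2$. Over the fraction field of the Novikov ring, with variables $Q^\beta$, form the series
$$\mathcal{V}(T)=\sum_{n,\beta}\vTev^X_{0,n,\beta}\,Q^\beta T^{n-1},\qquad\mathcal{G}(T)=\sum_{n,\beta}\Tev^X_{0,n,\beta}\,Q^\beta T^{n-1}.$$
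We must show that their difference is not a polynomial in $T$.

Let $\sP$ be the point class. By \cite[Theorem 1.3]{BP}, $\vTev^X_{0,n,\beta}$ is the coefficient of $Q^\beta\sP$ in the quantum power $\sP^{\star n}$. By Cayley--Hamilton, $\mathcal{V}$ is a rational function of $T$ whose denominator has degree at most
\begin{equation}\label{rank}
\dim H^*(X,\Q)=3r-1.
\end{equation}

We next compute $\mathcal{G}$. Write $\beta=d\sH^\vee+k_1\E_1^\vee+k_2\E_2^\vee$, and put $c=d-k_1-k_2$ and $j=n-1-c$. Then \eqref{dim} becomes $c=rj-2k_1-2k_2$. The geometric count vanishes unless $c,k_1,k_2\ge0$, since these are intersection numbers of $\beta$ with effective divisors.

Projecting a counted map from the line through $q_1,q_2$ gives a map $\PP^1\to\PP^{r-2}$ of degree at most $c$ with $n$ general values. This requires $(r-1)c\ge(r-2)(n-1)$, which by \eqref{dim} is equivalent to $n-d\ge1$, or to $j\ge k_1+k_2$. When $c,k_1,k_2\ge0$ and $n-d\ge1$, the formula of Cela and Lian \cite[Theorem 1.12]{CL} gives
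$$\Tev^X_{0,n,\beta}=\binom{j-k_1}{k_1}\binom{j-k_2}{k_2}.$$
The non-zero counts are therefore indexed by the triples $(j,k_1,k_2)$ with $0\le2k_1,2k_2\le j$ and $j\ge1$.

Put $Q_0=Q^{\sH^\vee}$ and $Q_i=Q^{\sH^\vee+\E_i^\vee}$, and set
$$z=Q_0^rT^{r+1},\qquad a_i=\frac{Q_i}{(Q_0T)^2},\qquad F_j(a)=\sum_{0\le2k\le j}\binom{j-k}{k}a^k.$$
Then $1+\mathcal{G}=\sum_{j\ge0}F_j(a_1)F_j(a_2)z^j$. We have $F_j(a)=(\xi^{j+1}-\eta^{j+1})/(\xi-\eta)$, where $\xi+\eta=1$ and $\xi\eta=-a$. Summing four geometric series gives
$$1+\mathcal{G}=\frac{1-\theta}{(1-\theta)^2-z(1+\theta)-(a_1+a_2)z^2},\qquad\theta=a_1a_2z^2=Q_1Q_2Q_0^{2r-4}T^{2r-2}.$$

The three terms of the denominator have degrees $4r-4$, $3r-1$ and $2r$ in $T$. Since $r\ge4$, the denominator has degree $4r-4$. At a root of the numerator, it takes the value $-z(2+(a_1+a_2)z)$. This value is non-zero, because the root is non-zero and algebraic over $\Q(Q_0,Q_1Q_2)$, while $Q_1+Q_2$ is transcendental over that field. The fraction is thus in lowest terms. As $4r-4>3r-1$, comparison with \eqref{rank} shows that $\mathcal{V}-\mathcal{G}$ is not a polynomial.
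\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Since $N(r,0)=1$, Theorem \ref{sharp}(1) gives (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) was noted in the introduction. Propositions \ref{drop} and \ref{high} give (b)$\Rightarrow$(c). Theorem \ref{general} follows, using Proposition \ref{verygeneral} when $r\le3$ and the equivalence of (P) with $\ell\le1$ when $r\ge4$.
\end{proof}

\end{document}
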